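\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathbb E}
\newcommand{\calF}{\mathcal F}
\newcommand{\id}{\operatorname{id}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Uniform tracial Cartan pairs by exhaustion]{Classification of uniform
tracial Cartan pairs by exhaustion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 37A20, 37A55}
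\keywords{Cartan subalgebras, uniform tracial completion, small boundary
property, orbit equivalence}

\begin{document}
\begin{abstract}
Elliott and Niu showed that, for free minimal actions of countably infinite
amenable groups with the small boundary property, every affine homeomorphism
of trace simplexes lifts to an isomorphism of the uniform tracial completions
of the canonical Cartan pairs. We give a short self-contained proof. One
greedy exhaustion lemma provides finite-dimensional approximation, comparison
of diagonal projections, and diagonal projections with prescribed traces. The
isomorphism is then obtained from an increasing sequence of isomorphisms
between finite-dimensional subalgebras.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}

By theorems of Dye~\cite{Dye} and Ornstein and Weiss~\cite{OW}, the free
ergodic probability-preserving actions of countably infinite amenable groups
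on standard probability spaces form a single orbit-equivalence class. Connes,
Feldman, and Weiss~\cite{CFW} extended this to amenable equivalence relations
and obtained the uniqueness of the Cartan subalgebra of the hyperfinite
$\mathrm{II}_1$ factor. Elliott and Niu~\cite{EN} recently found a version for
topological actions in which all invariant measures are treated at once, and
the simplex of these measures is the complete invariant. The purpose of this
paper is to prove their theorem by elementary means.

In what follows, an \emph{action} is a free continuous action of a countably
infinite discrete amenable group $\Gamma$ on a nonempty compact metrizable
space $X$. We put
\[
 A=\mathrm{C}(X)\rtimes_r\Gamma,\qquad D=\mathrm{C}(X),\qquad K=M_\Gamma(X),
\]
where $M_\Gamma(X)$ is the simplex of invariant Borel probability measures. A
Borel set is \emph{null} if every $\mu\in K$ gives it measure zero. The action
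has the \emph{small boundary property} if the open sets with null boundary
form a basis. The uniform tracial completions $D^u\subset A^u$ are recalled in
Section~\ref{sec:prelim}. Each trace of $A$ extends to $A^u$, and an
isomorphism of two completed pairs is \emph{marked} if it carries the one set
of extended traces onto the other.

\begin{thm}[{\cite[Theorem~1.1]{EN}}]\label{thm:main}
Let $\Gamma_1\curvearrowright X_1$ and $\Gamma_2\curvearrowright X_2$ be
actions with the small boundary property. For each affine homeomorphism
$H:\T(A_1)\to\T(A_2)$ there is a $*$-isomorphism $\Theta:A_1^u\to A_2^u$ with
\[
 \Theta(D_1^u)=D_2^u,\qquad
 (H\tau)(\Theta(a))=\tau(a)\quad(a\in A_1^u,\ \tau\in\T(A_1)).
\]
In the other direction, every marked isomorphism
$(D_1^u,A_1^u)\to(D_2^u,A_2^u)$ induces an affine homeomorphism between
$\T(A_1)$ and $\T(A_2)$.
\end{thm}

As in~\cite{EN}, it follows that $H$ is induced by a uniform measure orbit
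equivalence.

\begin{cor}\label{cor:oe}
For two such actions and an affine homeomorphism $H:K_1\to K_2$, there is a
Borel bijection $\theta:X_1^0\to X_2^0$ between invariant Borel sets with null
complements such that
\[
 \theta(\Gamma_1x)=\Gamma_2\theta(x)\quad(x\in X_1^0),\qquad
 \theta_*\mu=H\mu\quad(\mu\in K_1).
\]
Composition with $\theta$ maps $D_2^u$ onto $D_1^u$. The indicators of the
sets $\{x:\theta(gx)=h\theta(x)\}$, for $g\in\Gamma_1$ and $h\in\Gamma_2$, lie
in $D_1^u$, and likewise for $\theta^{-1}$.
\end{cor}

The actions in~\cite{EN} are also assumed to be minimal. We do not need this,
and it was already removed in the companion paper~\cite[Theorem~B]{UR}, which
treats amenable equivalence relations. Thus our contribution is the proof, and
not the statements.

Both earlier proofs construct an AF model and then classify the completed AF
pairs. In~\cite{EN} one passes to a Cantor extension and applies the clopen
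Ornstein--Weiss tower theorem, both results of Kerr and Szab\'o~\cite{KS}.
Successive castles are made compatible by an arithmetic correction, and an
approximate intertwining identifies the completed pair with that of a simple
AF algebra. A second approximate intertwining, based on dimension groups,
compares two such algebras. In~\cite{UR} the model is built by rounding Reiter
kernels and repairing the resulting finite cuts, and the AF classification is
extended to closed faces of traces.

None of these steps is needed here. We stay inside the completion, where a
greedy construction may run for infinitely many steps: if what it leaves over
is null, then Dini's theorem makes the convergence uniform over $K$. Three
applications of one such construction, Lemma~\ref{lem:exhaust}, show that
\begin{enumerate}
\item finite subsets of $A^u$ are close to spans of matrix units which
normalize $D^u$;
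\item projections of $D^u$ with the same traces are equivalent through a
normalizer;
\item every continuous affine function $K\to[0,1]$ is the trace function of a
projection of $D^u$.
\end{enumerate}
Since (ii) and (iii) hold with no error, matrix units can be copied exactly
from one completion to the other. The maps in the resulting back-and-forth
argument extend one another, so there are no errors to be summed.

The ideas have classical sources. Hyperfiniteness by repeated removal of
F{\o}lner sets goes back to~\cite{CFW}, and our argument is modelled on the
short version of Marks~\cite{Marks}. For hyperfiniteness off a set that is
null for all invariant measures, see Elek and Tim\'ar~\cite{ET}. Running
through small open sets to keep the levels of a tower disjoint is a device
used in~\cite[Section~3]{KS}. The proof of (ii) is Hopf's exhaustion
argument~\cite{Hopf}. Approximate forms of (ii) and (iii) for minimal Cantor
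systems are due to Glasner and Weiss~\cite{GW}, and a uniform finite matching
also appears in~\cite{UR}. Counterparts of (ii), (iii), and the
classification, without a diagonal, are found in~\cite{CCEGSTW}. The
back-and-forth with matrix units is in the manner of Murray and von
Neumann~\cite{MvN}, Dye~\cite{Dye}, and Krieger~\cite{Krieger}. No theorem
from these papers is assumed.

Section~\ref{sec:prelim} fixes the notation and records standard facts about
the completion. Section~\ref{sec:exhaust} proves the exhaustion lemma and (i),
and Section~\ref{sec:proj} proves (ii) and (iii). The proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:class}.
Section~\ref{sec:oe} deduces Corollary~\ref{cor:oe}.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:proj} we fix one action with the small
boundary property.

\subsection{The completed algebra}

Let $u_g\in A$ be the canonical unitaries, with $u_gfu_g^*=f\circ g^{-1}$, and
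let $\E:A\to D$ be the canonical expectation. Because the action is free, the
traces of $A$ are the states $\tau_\mu=\mu\circ\E$ with $\mu\in K$, and we
identify $\T(A)$ with $K$. Put
\[
 \norm{a}_2=\sup_{\mu\in K}\tau_\mu(a^*a)^{1/2},\qquad
 \widehat a(\mu)=\tau_\mu(a).
\]
For elements of the algebra, convergence and density refer to
$\norm{\cdot}_2$ unless we say otherwise, and boundedness refers to the
operator norm.

The $\mathrm{C}^*$-algebra $A^u$ consists of the bounded Cauchy sequences in
$A$, taken modulo those tending to zero~\cite{Ozawa,CCEGSTW}. The traces
$\tau_\mu$ extend to $A^u$, and $\norm{\cdot}_2$ is a norm there. Since a
contraction in the quotient lifts to a sequence of contractions, the unit ball
of $A^u$ is the completion of the unit ball of $A$. We have
$\norm{a^*}_2=\norm{a}_2$ and $\norm{xay}_2\leq\norm{x}\norm{a}_2\norm{y}$, so
multiplication is continuous on bounded sets. For $a\in A^u$ the function
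$\widehat a$ is affine and continuous on $K$, being a uniform limit of such
functions. A projection $p$ with $\widehat p=0$ is zero.

The subalgebra $D^u$ consists of the limits of bounded sequences in $D$. The
map $\E$ is contractive for both norms, so it extends to a
$\norm{\cdot}_2$-contractive conditional expectation $\E:A^u\to D^u$. In
particular $D^u$ is $\norm{\cdot}_2$-closed.

We shall use the following standard case of Kaplansky density.

\begin{lem}\label{lem:ball}
Let $B\subset A^u$ be a finite-dimensional $\mathrm{C}^*$-subalgebra, let
$b\in B$, and let $a\in A^u$ be a contraction. Some contraction $b'\in B$
satisfies $\norm{a-b'}_2\leq2\norm{a-b}_2$.
\end{lem}
\begin{proof}
Take the polar decomposition $b=w|b|$ in $B$ and put $t=(|b|-1)_+$. Then
$b'=b-wt$ is a contraction. For $\tau=\tau_\mu$ we have
\[
 \tau(t^2)=\tau(tw^*b)-\tau(t)\leq\operatorname{Re}\tau(tw^*(b-a))
 \leq\tau(t^2)^{1/2}\norm{b-a}_2 .
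\]
Hence $\norm{b-b'}_2\leq\norm{t}_2\leq\norm{b-a}_2$.
\end{proof}

\subsection{Admissible sets and arrays}

A bounded Cauchy sequence in $D$ has a subsequence whose successive
differences are summable in $\norm{\cdot}_2$. This subsequence converges
pointwise off a null set, and by Fatou's lemma it converges to the same limit
in $\norm{\cdot}_2$. We may therefore regard $D^u$ as an algebra of bounded
Borel functions modulo null sets. Call a Borel set $P$ \emph{admissible} if
$1_P\in D^u$. The admissible sets form a $\Gamma$-invariant algebra of sets,
and their indicators are the projections of $D^u$. For admissible $P$, the
function $\mu\mapsto\mu(P)$ is continuous on $K$.

\begin{lem}\label{lem:dini}
\begin{enumerate}
\item Let $R_1\supset R_2\supset\cdots$ be admissible, and suppose that
$\mu(\bigcap_nR_n)<c$ for all $\mu\in K$. Then $\sup_{\mu\in K}\mu(R_n)<c$ for
all large $n$.
\item The space $X$ has a countable basis of open sets which are admissible.
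Hence every continuous function is a uniform limit of step functions with
admissible level sets.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The compact sets $\{\mu:\mu(R_n)\geq c\}$ decrease and have empty
intersection, so they are eventually empty. The supremum over $K$ is attained.

(ii) Let $U$ be open with null boundary. Choose continuous functions
$k_n:X\to[0,1]$ decreasing to $1_{\partial U}$. Then $(1-k_n)1_U$ is
continuous, and its squared distance from $1_U$ is at most
$\sup_\mu\mu(k_n)$. This tends to zero by Dini's theorem, so $U$ is
admissible. Such sets form a basis, and every basis of $X$ contains a
countable one. For the last assertion, disjointify a finite cover by basic
sets of small diameter.
\end{proof}

A \emph{normalizer} is an element $v\in A^u$ with $vD^uv^*\subset D^u$ and
$v^*D^uv\subset D^u$. The normalizers include $D^u$ and the $u_g$, and they
are closed under products, adjoints, and bounded limits.

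\begin{defn}
An \emph{array} is a finite system of matrix units $(e^i_{kl})$ in $A^u$,
where $1\leq i\leq r$ and $1\leq k,l\leq n_i$, which consists of normalizers
and satisfies $\sum_{i,k}e^i_{kk}=1$. Zero blocks are allowed.
\end{defn}

The diagonal units $e^i_{kk}=e^i_{k1}(e^i_{k1})^*$ of an array belong to
$D^u$. Consequently
\begin{equation}\label{eq:E}
 \E(e^i_{kl})=e^i_{kk}\E(e^i_{kl})e^i_{ll}=\delta_{kl}\,e^i_{kk}.
\end{equation}
We write $\calF\subset_\eps B$ if every element of $\calF$ is at
$\norm{\cdot}_2$-distance less than $\eps$ from $B$.

\section{Exhaustion and finite-dimensional approximation}\label{sec:exhaust}

A \emph{tower} $(V,S)$ consists of an admissible set $V$, possibly empty, and
a nonempty finite set $S\subset\Gamma$, such that the \emph{levels} $sV$,
$s\in S$, are disjoint. Its \emph{columns} are the sets $Sx$ with $x\in V$.

A \emph{pattern} is a triple $(S,F,W)$, where
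$\varnothing\neq S\subset F\subset\Gamma$ are finite and $W$ is admissible. It
\emph{occurs in a set $R\subset X$ at the point $x$} if
\[
 x\in W\qquad\text{and}\qquad R\cap Fx=Sx .
\]
The next lemma removes occurrences of given patterns until none is left.

\begin{lem}\label{lem:exhaust}
Let $R_0$ be admissible and let $\mathcal P$ be a nonempty countable family of
patterns. There are patterns $(S_n,F_n,W_n)\in\mathcal P$ and towers
$(V_n,S_n)$, $n\geq1$, such that the admissible sets
$R_n=R_{n-1}\setminus S_nV_n$ have the following properties.
\begin{enumerate}
\item The pattern $(S_n,F_n,W_n)$ occurs in $R_{n-1}$ at every point of $V_n$.
In particular the sets $S_nV_n$ are disjoint subsets of $R_0$.
\item No pattern of $\mathcal P$ occurs in $R_\infty=\bigcap_nR_n$ at any
point.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the quadruples $(S,F,W,U)$ in which $(S,F,W)\in\mathcal P$, the set
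$U$ belongs to the basis of Lemma~\ref{lem:dini}(ii), and $(U,S)$ is a tower.
List them as $(S_n,F_n,W_n,U_n)$, with each one repeated infinitely often.
Define recursively
\[
 V_n=U_n\cap W_n\cap\bigcap_{s\in S_n}s^{-1}R_{n-1}
 \cap\bigcap_{s\in F_n\setminus S_n}s^{-1}(X\setminus R_{n-1}).
\]
This is the set of points of $U_n$ at which the $n$th pattern occurs in
$R_{n-1}$. It is admissible, and (i) holds.

Suppose that $(S,F,W)\in\mathcal P$ occurs in $R_\infty$ at $x$. As $Fx$ is
finite, it occurs in $R_{n-1}$ at $x$ for all large $n$. By freeness, $x$ has
a basic neighborhood $U$ for which $(U,S)$ is a tower. At a late step which
uses $(S,F,W,U)$, we get $x\in V_n$, and $Sx$ is removed. This contradicts
$Sx\subset R_\infty$.
\end{proof}

To show that $R_\infty$ is null we use the following identity, which comes
from freeness and invariance. For a Borel set $R$, a finite set
$F\subset\Gamma$, and $\mu\in K$,
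\begin{equation}\label{eq:average}
 \int_X|R\cap Fx|\,d\mu(x)=|F|\,\mu(R).
\end{equation}

\begin{lem}\label{lem:tiling}
Let $L\subset\Gamma$ be finite and let $\eta>0$. There are finitely many
towers whose levels partition $X$ such that, for all $g\in L$ and $\mu\in K$,
\[
 \mu\{y:\text{$y$ and $gy$ lie in different columns}\}<\eta .
\]
\end{lem}
\begin{proof}
We may assume that $L=L^{-1}$. Put $\delta=\eta/4$, and apply
Lemma~\ref{lem:exhaust} to $R_0=X$ and all patterns $(S,F,X)$ with
\[
 |LF\setminus F|\leq\delta|S| .
\]
Suppose that $c=\mu(R_\infty)>0$ for some $\mu\in K$. Choose a F{\o}lner set
$F$ with $|LF\setminus F|\leq\delta c|F|$. By~\eqref{eq:average} there is a
point $x$ for which $S=\{s\in F:sx\in R_\infty\}$ has at least $c|F|$
elements. Then $(S,F,X)$ is one of our patterns and occurs in $R_\infty$ at
$x$, which is impossible. So $R_\infty$ is null, and Lemma~\ref{lem:dini}(i)
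gives $N$ with $\sup_\mu\mu(R_N)<\delta$.

Take the towers $(V_n,S_n)$ with $n\leq N$, together with $(R_N,\{e\})$. The
set
\[
 Z=R_N\cup\bigcup_{n\leq N}(LF_n\setminus F_n)V_n
\]
satisfies $\mu(Z)<\delta+\delta\sum_n|S_n|\mu(V_n)\leq2\delta$ for all
$\mu\in K$. It is therefore enough to show that points $y,y'\notin Z$ with
$y'\in Ly$ lie in the same column. By symmetry we may suppose that $y$ is
removed no later than $y'$. Say $y\in S_nx$, where $x\in V_n$ and $n\leq N$.
Then $y'\in R_{n-1}\cap LF_nx$. Since $y'\notin Z$, it follows that
$y'\in R_{n-1}\cap F_nx=S_nx$.
\end{proof}

\begin{prop}\label{prop:approx}
Let $p_1,\ldots,p_r\in D^u$ be projections, let $\calF\subset A^u$ be finite,
and let $\eps>0$. There is an array $(w^j_{st})$ with
$\calF\subset_\eps\operatorname{span}\{w^j_{st}\}$ such that, for all $i,j,s$,
the projection $w^j_{ss}$ is either below $p_i$ or orthogonal to it.
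\end{prop}
\begin{proof}
By density and Lemma~\ref{lem:dini}(ii), we may assume that each element of
$\calF$ has the form $a=\sum_{g\in L}u_gf_g$, where $L$ is finite and the
$f_g$ are step functions with admissible level sets. Take towers $(V_j,S_j)$
from Lemma~\ref{lem:tiling}. Subdivide their bases so that all the $f_g$ and
$p_i$ are constant on each level. This does not change the columns. The
elements
\[
 w^j_{st}=u_s1_{V_j}u_t^*\qquad(s,t\in S_j)
\]
form an array, with $w^j_{ss}=1_{sV_j}$. Its span contains each $f_g$, and for
$g\in L$ it contains
\[
 \sum_j\ \sum_{s\in S_j\cap g^{-1}S_j}w^j_{gs,s}=u_g1_{Y_g},
\]
where $Y_g$ is the set of points $y$ lying in the same column as $gy$. Thus
$a$ is within $\sqrt\eta\sum_g\norm{f_g}$ of the span, and it suffices to take
$\eta$ small.
\end{proof}

\section{Projections of the completed diagonal}\label{sec:proj}

\begin{lem}\label{lem:match}
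Let $p,q\in D^u$ be projections.
\begin{enumerate}
\item If $\widehat p\leq\widehat q$, there is a normalizer $v$ with $v^*v=p$
and $vv^*\leq q$. If $\widehat p=\widehat q$, then $vv^*=q$.
\item If $\norm{\widehat p-\widehat q}_\infty<\delta$, there is a projection
$q'\in D^u$ with $\widehat{q'}=\widehat q$ and $\norm{p-q'}_2^2<2\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $p=pq+1_P$ and $q=pq+1_Q$, with $P$ and $Q$ disjoint and admissible.
Apply Lemma~\ref{lem:exhaust} to $R_0=P\cup Q$ and the patterns
\[
 (\{e,g\},\{e,g\},P\cap g^{-1}Q),\qquad g\neq e .
\]
Step $n$ removes a set $V_n\subset P$ and a translate $g_nV_n\subset Q$. No
orbit meets both $P_\infty=P\cap R_\infty$ and $Q_\infty=Q\cap R_\infty$, so
the invariant Borel set $Z=\Gamma P_\infty$ is disjoint from $Q_\infty$. For
$\mu\in K$ we have $\mu(V_n\cap Z)=\mu(g_nV_n\cap Z)$, and hence
\[
 \mu(P_\infty)=\mu(P\cap Z)-\mu(Q\cap Z).
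\]
If $\mu(Z)>0$, then $\nu=\mu(\,\cdot\cap Z)/\mu(Z)$ belongs to $K$, and the
right side equals $\mu(Z)(\widehat p(\nu)-\widehat q(\nu))$. This and the
symmetric argument give
\begin{equation}\label{eq:leftover}
 \mu(P_\infty)\leq\norm{(\widehat p-\widehat q)_+}_\infty,\qquad
 \mu(Q_\infty)\leq\norm{(\widehat q-\widehat p)_+}_\infty\qquad(\mu\in K).
\end{equation}

(i) Here $P_\infty$ is null, so $\sup_\mu\mu(P\cap R_N)\to0$ by
Lemma~\ref{lem:dini}(i). Put
\[
 v_N=pq+\sum_{n\leq N}u_{g_n}1_{V_n}.
\]
The summands are normalizing partial isometries with orthogonal initial
projections and orthogonal final projections. So $v_N$ is a normalizing
partial isometry, with $v_N^*v_N=p-1_{P\cap R_N}$ and $qv_N=v_N$. For $M>N$ we
have $\norm{v_M-v_N}_2^2\leq\sup_\mu\mu(P\cap R_N)$. The limit $v$ is thus a
normalizer with $v^*v=p$ and $vv^*\leq q$. If $\widehat p=\widehat q$, the
projection $q-vv^*$ has all traces zero, and so it vanishes.

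(ii) By~\eqref{eq:leftover} and Lemma~\ref{lem:dini}(i), there is $N$ with
$\sup_\mu\mu(R_N)<2\delta$. The projection
$q'=q+\sum_{n\leq N}(1_{V_n}-1_{g_nV_n})$ satisfies $\widehat{q'}=\widehat q$
and $|p-q'|=1_{R_N}$.
\end{proof}

\begin{lem}\label{lem:realize}
Let $p\in D^u$ be a projection, and let $f$ be a continuous affine function on
$K$ with $0\leq f\leq\widehat p$. There is a projection $q\leq p$ in $D^u$
with $\widehat q=f$.
\end{lem}
\begin{proof}
We first realize $f$ approximately. Let $\eps>0$. On a compact convex subset
of a locally convex space, every continuous affine function is a uniform limit
of sums of a constant and a continuous linear functional
\cite[Corollary~I.1.5]{Alfsen}. So there is a real $h\in\mathrm{C}(X)$ with
$\|\widehat h-f\|_\infty<\eps$. For a F{\o}lner sequence $(F_n)$, the averages
$h_n(x)=|F_n|^{-1}\sum_{s\in F_n}h(sx)$ satisfy $\widehat{h_n}=\widehat h$.
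For any points $x_n$, the weak$^*$ cluster points of the measures
$|F_n|^{-1}\sum_{s\in F_n}\delta_{sx_n}$ lie in $K$, where
$-\eps<\widehat h<1+\eps$. Hence $-\eps<h_n<1+\eps$ on $X$ for some $n$. By
Lemma~\ref{lem:dini}(ii), there are a partition of $X$ into admissible sets
$P_1,\ldots,P_m$ and integers $N\geq1$ and $0\leq k_i\leq N$ such that
$|h_n-k_i/N|<2\eps$ on $P_i$. Therefore
\[
 \Bigl|f(\mu)-\sum_i\frac{k_i}{N}\,\mu(P_i)\Bigr|<3\eps\qquad(\mu\in K).
\]

Apply Lemma~\ref{lem:exhaust} to $R_0=P_i$ and the patterns $(S,S,X)$ with
$|S|=N$. The set $R_\infty$ meets each orbit in fewer than $N$ points. Since
$\Gamma$ is infinite, \eqref{eq:average} shows that it is null. By
Lemma~\ref{lem:dini}(i), finitely many disjoint towers with $N$ levels each
fill $P_i$, up to a set of measure less than $\eps/m$ for every $\mu\in K$.
Select $k_i$ levels from each of these towers, and do this for every $i$. The
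indicator $q$ of the union of the selected levels satisfies
$\norm{\widehat q-f}_\infty<4\eps$.

We can thus choose projections $q_n\in D^u$ with
$\norm{\widehat{q_n}-f}_\infty<4^{-n}$. Using Lemma~\ref{lem:match}(ii),
replace $q_2,q_3,\ldots$ in turn by projections with the same traces, so that
$\norm{q_n-q_{n+1}}_2^2<4^{1-n}$. The limit is a projection $q_\infty\in D^u$
with $\widehat{q_\infty}=f$. Lemma~\ref{lem:match}(i) gives a normalizer $v$
with $v^*v=q_\infty$ and $vv^*\leq p$. Take $q=vv^*$.
\end{proof}

\section{Classification of the completed pairs}\label{sec:class}

Fix two actions with the small boundary property and an affine homeomorphism
$H:K_1\to K_2$. Say that arrays $(e^i_{kl})$ in $A_1^u$ and
$(\tilde e^i_{kl})$ in $A_2^u$, with the same index set, are \emph{matched} if
\[
 \tau_{H\mu}(\tilde e^i_{11})=\tau_\mu(e^i_{11})
 \qquad(\mu\in K_1,\ 1\leq i\leq r).
\]
In that case the two arrays have the same zero blocks, so
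$e^i_{kl}\mapsto\tilde e^i_{kl}$ defines a $*$-isomorphism $\phi$ between
their spans. We call $\phi$ a \emph{partial isomorphism}. By the trace
property and~\eqref{eq:E}, it satisfies
\begin{equation}\label{eq:partial}
 \tau_{H\mu}\circ\phi=\tau_\mu,\qquad \E_2\circ\phi=\phi\circ\E_1 .
\end{equation}
Its inverse is a partial isomorphism for $H^{-1}$.

\begin{lem}\label{lem:extend}
Let $\calF\subset A_1^u$ be finite and let $\eps>0$. Every partial isomorphism
$\phi$ extends to a partial isomorphism whose domain $B$ satisfies
$\calF\subset_\eps B$.
\end{lem}
\begin{proof}
Let $\phi$ be given by $(e^i_{kl})$ and $(\tilde e^i_{kl})$, and put
$n=\sum_in_i$. We refine the first array and then copy the refinement.

Apply Proposition~\ref{prop:approx} to the projections $e^i_{11}$, the
elements $e^i_{1k}ae^{i'}_{l1}$ with $a\in\calF$, and the tolerance
$\eps/n^2$. Let $(w^j_{st})$ be the resulting array, and let $C$ be its span.
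Retain only the indices $(j,s)$ for which $w^j_{ss}$ is nonzero and lies below
some $e^i_{11}$, and denote this $i$ by $i(j,s)$. Then
\begin{equation}\label{eq:split}
 e^i_{11}=\sum_{i(j,s)=i}w^j_{ss}.
\end{equation}
For retained $(j,s)$ and $(j,t)$, and for $k\leq n_{i(j,s)}$ and
$l\leq n_{i(j,t)}$, define
\begin{equation}\label{eq:refine}
 z^j_{(s,k),(t,l)}=e^{i(j,s)}_{k1}\,w^j_{st}\,e^{i(j,t)}_{1l}.
\end{equation}
These elements are normalizers. The matrix-unit relations for the $e$'s and
the $w$'s, together with~\eqref{eq:split}, show that they are matrix units and
that
\begin{equation}\label{eq:contain}
 e^i_{kl}=\sum_{i(j,s)=i}z^j_{(s,k),(s,l)} .
\end{equation}
So they form an array, whose span $B$ contains the domain of $\phi$. Every
product $e^i_{k1}w^j_{st}e^{i'}_{1l}$, with retained indices or not, is either
zero or one of the elements~\eqref{eq:refine}. Hence
$e^i_{k1}Ce^{i'}_{1l}\subset B$. For $a\in\calF$, each of the $n^2$ terms of
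\[
 a=\sum_{i,k}\sum_{i',l}e^i_{k1}\,(e^i_{1k}ae^{i'}_{l1})\,e^{i'}_{1l}
\]
is therefore at distance less than $\eps/n^2$ from $B$. This proves
$\calF\subset_\eps B$.

We now work in $A_2^u$. The functions $\widehat{w^j_{ss}}\circ H^{-1}$ are
continuous, affine, and nonnegative on $K_2$. By~\eqref{eq:split}, those with
$i(j,s)=i$ add up to the trace function of $\tilde e^i_{11}$. Applying
Lemma~\ref{lem:realize} repeatedly, each time below the part of
$\tilde e^i_{11}$ not yet used, we obtain orthogonal projections
$q^j_s\in D_2^u$ with
\[
 \widehat{q^j_s}=\widehat{w^j_{ss}}\circ H^{-1},\qquad
 \tilde e^i_{11}=\sum_{i(j,s)=i}q^j_s .
\]
The second equality holds because the remainder has all traces zero. For fixed
$j$, the projections $q^j_s$ have the same trace function. By
Lemma~\ref{lem:match}(i), there are normalizers $v^j_s$ with a common initial
projection, chosen among the $q^j_s$, and with final projections $q^j_s$. The
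elements $\tilde w^j_{st}=v^j_s(v^j_t)^*$ are then normalizing matrix units
which satisfy~\eqref{eq:split} with tildes.

Formula~\eqref{eq:refine}, with tildes, now defines an array
$(\tilde z^j_{(s,k),(t,l)})$ in $A_2^u$. It is matched with the array
$(z^j_{(s,k),(t,l)})$, because $z^j_{(s,1),(s,1)}=w^j_{ss}$ and
$\tilde z^j_{(s,1),(s,1)}=q^j_s$. Since~\eqref{eq:contain} holds on both
sides, the associated partial isomorphism extends $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $A_1$ and $A_2$ are separable, there are dense sequences $(a_n)$ in $A_1^u$
and $(b_n)$ in $A_2^u$. Start from the partial isomorphism $1\mapsto1$, and
apply Lemma~\ref{lem:extend} alternately to the map and to its inverse. This
gives partial isomorphisms $\phi_n:B_n\to\tilde B_n$, each extending the
previous one, with
\[
 \{a_1,\ldots,a_n\}\subset_{1/n}B_n,\qquad
 \{b_1,\ldots,b_n\}\subset_{1/n}\tilde B_n .
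\]
Their union is a $*$-isomorphism $\phi:\bigcup_nB_n\to\bigcup_n\tilde B_n$. It
preserves the operator norm, and by~\eqref{eq:partial} it preserves
$\norm{\cdot}_2$. By Lemma~\ref{lem:ball}, the unit balls of the two unions
are dense in the complete unit balls of $A_1^u$ and $A_2^u$. So $\phi$ and
$\phi^{-1}$ extend, by taking limits of bounded sequences, to mutually inverse
$*$-homomorphisms $\Theta$ and $\Theta^{-1}$. Both identities
in~\eqref{eq:partial} pass to the limit. The first is the required trace
identity, and the second gives $\Theta(D_1^u)=D_2^u$.

Conversely, let $\Theta$ be a marked isomorphism. Then
$\tau\mapsto\tau\circ\Theta$ is an affine bijection from $\T(A_2)$ onto
$\T(A_1)$. It is continuous because $\widehat{\Theta(a)}$ is continuous for
each $a\in A_1$, and by compactness it is a homeomorphism.
\end{proof}

\section{Point maps and orbit equivalence}\label{sec:oe}

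The passage from $\Theta$ to a point map is not part of the proof of
Theorem~\ref{thm:main}. We include it for completeness, condensing the
argument of~\cite[Section~6]{EN}. Here ``almost everywhere'' means outside a
set that is null for every invariant measure.

\begin{proof}[Proof of Corollary~\ref{cor:oe}]
Let $\Theta$ be given by Theorem~\ref{thm:main}. Choose Borel representatives
of $\Theta^{-1}(f)$, bounded by $\norm{f}$, for $f$ in a countable norm-dense
unital $*$-subalgebra of $\mathrm{C}(X_2)$ over $\mathbb Q+i\mathbb Q$. For
almost every $x$, their values at $x$ respect all the algebraic operations, so
they define a character of $\mathrm{C}(X_2)$. This yields a Borel map
$\theta:X_1\to X_2$ with $\Theta^{-1}(f)=f\circ\theta$ for
$f\in\mathrm{C}(X_2)$. The trace identity gives $\theta_*\mu=H\mu$.
Composition with $\theta$ therefore preserves $\norm{\cdot}_2$, and the
formula for $\Theta^{-1}$ extends to $D_2^u$. In the same way $\Theta$ is
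given on $D_1^u$ by a Borel map $\sigma:X_2\to X_1$. Testing on countably many
separating functions shows that $\sigma\theta=\id$ and $\theta\sigma=\id$
almost everywhere.

Fix $h\in\Gamma_2$ and put $v=\Theta^{-1}(u_h)$. For $g\in\Gamma_1$, let
\[
 c_g=\E_1(u_g^*v),\qquad C_g=\{x:\theta(gx)=h\theta(x)\}.
\]
For $f\in\mathrm{C}(X_2)$ we have $(f\circ\theta)v=v(f\circ h\circ\theta)$.
Multiplying on the left by $u_g^*$ and applying $\E_1$ gives
$(f\circ\theta\circ g)c_g=(f\circ h\circ\theta)c_g$. Hence
$|c_g|^2\leq1_{C_g}$ almost everywhere. The sets $C_g$ are disjoint modulo
null sets, because the action is free and $\sigma\theta=\id$ almost
everywhere. Parseval's identity gives
\[
 \sum_g\int|c_g|^2\,d\mu=\tau_\mu(v^*v)=1\qquad(\mu\in K_1).
\]
It follows that $1_{C_g}=|c_g|^2\in D_1^u$, and that the sets $C_g$ cover
almost all of $X_1$. The same argument applies to $\sigma$.

Removing the saturations of countably many null sets, we obtain invariant
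Borel sets $Y_1$ and $Y_2$ with null complements such that
\begin{align*}
 \sigma\theta(x)&=x, & \Gamma_2\theta(x)&\subset\theta(\Gamma_1x)
 && (x\in Y_1),\\
 \theta\sigma(y)&=y, & \Gamma_1\sigma(y)&\subset\sigma(\Gamma_2y)
 && (y\in Y_2).
\end{align*}
The sets $X_1^0=Y_1\cap\theta^{-1}(Y_2)$ and $X_2^0=Y_2\cap\sigma^{-1}(Y_1)$
have null complements, and $\theta$ and $\sigma$ are inverse bijections
between them. For $x\in X_1^0$, apply $\theta$ to the second inclusion with
$y=\theta(x)$. Together with the first inclusion, this gives
$\theta(\Gamma_1x)=\Gamma_2\theta(x)\subset Y_2$. In particular $X_1^0$ is
invariant, and by symmetry so is $X_2^0$.
\end{proof}

\end{document}
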